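\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Fluctuation Theorem\\ for Anharmonic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fluctuation theorem of Rey-Bellet and Thomas for an anharmonic chain between two heat reservoirs. The high-energy scaling analysis behind the original proof is replaced by three integrations by parts.
\end{abstract}

\section{Introduction}

In a system driven out of equilibrium, a mean entropy production $w$ over a long time $t$ should be about $e^{wt}$ times as likely as $-w$. This relation was observed by Evans, Cohen and Morriss \cite{ECM} and established for chaotic dynamics by Gallavotti and Cohen \cite{GC}. Its stochastic versions are due to Kurchan, Lebowitz and Spohn, and Maes \cite{Ku,LS,Ma}. See \cite{CJPS} for a recent account.

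Rey-Bellet and Thomas \cite{RT3} proved it for the anharmonic chain of \cite{EPR1,EPR2,EH}, where both the phase space and the entropy production are unbounded. We know of no other proof for this model. The sharper results of \cite{JPS,DHP} concern harmonic networks, and the general theories of \cite{KM,FS} take a Liapunov condition as a hypothesis.

The hard step is to show that the chain dissipates strongly at high energy. In \cite{RT3} this is done by carrying the analysis of \cite{RT2} over to a family of modified processes. One rescales the dynamics, studies the limiting system, shows that most random paths track deterministic ones for a short, energy-dependent time, and sums over many such times. Cuneo, Eckmann, Hairer and Rey-Bellet \cite{CEHR}, working with Langevin baths, later corrected an oversight in \cite{RT2}. Their argument treats separately the regions where the pinning or the interaction dominates.

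Our proof needs none of these steps. We remove the friction by Girsanov's formula, after which it suffices to show that the dissipation tends to infinity with the energy for each \emph{fixed} noise path, with no rate. This follows from a deterministic fact: a chain whose first particle stays almost still has bounded energy (Lemma \ref{obs}). We prove it by testing Newton's equations against three multipliers. The same change of measure expresses all the generating functionals through one local martingale, odd under time reversal. Their finiteness is then H\"older's inequality and their symmetry is Liouville's theorem, so neither adjoint generators nor weighted spaces are required.

We keep from \cite{RT3} the general plan (a compact positive semigroup, its leading eigenvalue, the G\"artner--Ellis argument), the conjugation by partial energies, and the use of H\"older's inequality against an exponential martingale. The path-space treatment of time reversal follows \cite{LS,Ma,MNV}. Multipliers are a standard tool in the boundary control of waves \cite{Li}, and estimates are passed from site to site by other means in \cite{EH,RT2}. The irreducibility argument is adapted from Hairer \cite{Ha}. The results we use without proof are classical: the theorems of Girsanov, H\"ormander and Perron--Frobenius, and the analyticity of a simple eigenvalue.

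The chain consists of $n$ particles in $\R^d$, with Hamiltonian
\[
H(p,q)=\frac{|p|^2}{2}+V(q),\qquad
V(q)=\sum_{i=1}^nU^{(1)}(q_i)+\sum_{i=1}^{n-1}U^{(2)}(q_i-q_{i+1}).
\]
Its ends are coupled linearly to two wave fields, initially in Gibbs states at temperatures $T_L,T_R>0$. The assumptions are those under which the theorem is proved in \cite{RT3}.

\begin{itemize}
\item \textbf{H1 Growth.} The potentials are smooth, and there are $k_2\ge k_1\ge2$ and $A_1,A_2>0$ such that, for $m=1,2$ and $|z|\to\infty$,\footnote{In \cite{RT3} the asymptotics are stated along rays, and the Hessian is bounded by $(B+CU)^{1-2/k}$. By Taylor's formula, $M=\max_{|z|\le R}|U|$ then satisfies $M\le C'R^2(1+M)^{1-2/k}$ for $R\ge1$, so $M=O(R^k)$. This gives our Hessian bound, which in turn makes the asymptotics uniform in the direction.}
\[
\nabla U^{(m)}(z)=A_mk_m|z|^{k_m-2}z+o(|z|^{k_m-1}),\quad
\partial^2U^{(m)}(z)=O(|z|^{k_m-2}).
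\]
\item \textbf{H2 Non-degeneracy.} At each $z$, the vectors $\partial^a\nabla U^{(2)}(z)$, $|a|\ge1$, span $\R^d$.
\item \textbf{H3 Coupling.} The coupling is the simplest rational one, for which each field reduces to one auxiliary variable in $\R^d$. (Rational couplings of higher degree appear in the introduction of \cite{RT3}, but are treated neither in its proofs nor here.)
\end{itemize}

As in \cite{RT3}, our starting point is the reduced dynamics derived in \cite{EPR1,RT2}. It is the diffusion $x=(p,q,r)$ on $X=\R^{2d(n+1)}$, with $r=(r_L,r_R)$, given by
\begin{equation}\label{sde}
\dot q=p,\qquad \dot p=-\nabla V(q)-\Lambda^Tr,\qquad
dr=(\Lambda p-\gamma r)\,dt+d\xi .
\end{equation}
Here $\gamma,\lambda>0$, $\Lambda p=(\lambda p_1,\lambda p_n)$, $T(r_L,r_R)=(T_Lr_L,T_Rr_R)$, and $\xi=(\xi_L,\xi_R)$ is a Brownian motion with covariance $2\gamma T$ per unit time. The reduction adds a quadratic term to the pinning at the two ends, and H1 refers to the potential in \eqref{sde}. Our proofs allow $U^{(1)}$ and $A_1$ to depend on the site.

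We fix $(p(0),q(0))$. The vector $r(0)$ is either fixed, or independent of $\xi$ and Gaussian with covariance $T$ and any mean. The Gaussian case covers fields drawn from their Gibbs states. We write $\bP,\bE$ for any of these initial conditions, and $\bP_x,\bE_x$ when $x(0)=x$.

The heat flows are $\Phi_0=-\lambda r_L\cdot p_1$ and $\Phi_n=\lambda r_R\cdot p_n$ at the ends, and
\[
\Phi_i=\tfrac12(p_i+p_{i+1})\cdot\nabla U^{(2)}(q_i-q_{i+1}),\qquad 0<i<n,
\]
in the bulk. The entropy productions and their time averages are
\[
\sigma_i=\Big(\frac1{T_R}-\frac1{T_L}\Big)\Phi_i,\qquad
\bar\sigma_i^t=\frac1t\int_0^t\sigma_i(x(s))\,ds .
\]
They vanish identically if $T_L=T_R$, so we assume $T_L\ne T_R$ and put
\[
\cI=\Big(-\frac{T_{\min}}{T_{\max}-T_{\min}},\ 1+\frac{T_{\min}}{T_{\max}-T_{\min}}\Big).
\]
We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{RT3}.

\begin{theorem}\label{main1}
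For $\alpha\in\cI$ the limit
\[
e(\alpha)=\lim_{t\to\infty}-\frac1t\log\bE\big[e^{-\alpha t\bar\sigma_i^t}\big]
\]
exists and is finite. It depends neither on $i\in\{0,\dots,n\}$ nor on the initial condition, and $e(\alpha)=e(1-\alpha)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\nu$ be the stationary law of \eqref{sde} and $\langle\sigma\rangle_\nu=\int\sigma_i\,d\nu$. There is an open interval $O\supset[-\langle\sigma\rangle_\nu,\langle\sigma\rangle_\nu]$ such that, for Borel sets $A\subset O$,
\[
\inf_{\bar A}I\le\liminf_{t\to\infty}-\frac1t\log\bP\{\bar\sigma_i^t\in A\}
\le\limsup_{t\to\infty}-\frac1t\log\bP\{\bar\sigma_i^t\in A\}\le\inf_{A^\circ}I .
\]
The rate function $I(w)=\sup_{\alpha\in\cI}\{e(\alpha)-\alpha w\}$ satisfies $I(w)-I(-w)=-w$.
\end{theorem}

The existence and uniqueness of $\nu$ and the inequality $\langle\sigma\rangle_\nu>0$, which \cite{RT3} takes from \cite{RT2,EPR2}, will come out of the proof.

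\section{Large deviations of the entropy production}

\subsection{Boundary motion and energy}

By H1, $U^{(m)}(z)\sim A_m|z|^{k_m}$ and $z\cdot\nabla U^{(m)}(z)\sim k_mU^{(m)}(z)$ at infinity. Hence $q\cdot\nabla V\ge V-\mathrm{const}$, and after adding constants we may assume $U^{(m)}\ge1$.

\begin{lemma}\label{obs}
For all $t,M>0$ there is $C<\infty$ with the following property. Let $\ddot q=-\nabla V(q)+f$ on $[0,t]$, with $f$ continuous, and suppose that for some $c\in\R^d$
\[
\int_0^t\big(|f|^2+|q_1-c|^2\big)\,ds\le M .
\]
Then $H(\dot q,q)\le C$ on $[0,t]$.
\end{lemma}

\begin{proof}
Write $p=\dot q$. Since $\dot H=p\cdot f$, we have $|\frac d{ds}\sqrt H|\le|f|$. So if the lemma fails, there is a sequence of solutions with initial energies $E\to\infty$ and $H=E+o(E)$ uniformly on $[0,t]$. All asymptotic notation refers to this sequence.

Put $k=k_2$, $\ell=E^{1/k}\le\sqrt E$ and $z_i=q_i-q_{i+1}$. Uniformly in time,
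\[
p_i=O(\sqrt E),\qquad q_i=O(E^{1/k_1}),\qquad z_i=O(\ell).
\]
By H1, on the balls in which $q_i$ and $z_i$ respectively move,
\begin{equation}\label{lip}
\nabla U^{(1)}\text{ and }\nabla U^{(2)}\text{ are }O(E/\ell),\text{ with Lipschitz constants }O(E/\ell^2).
\end{equation}
This is the only place where $k_1\le k_2$ is used.

We average in time with the probability density $\phi(s)=\frac2t\sin^2(\pi s/t)$, and write
\[
\langle y\rangle=\int_0^t\phi\,y\,ds,\qquad \|y\|^2=\langle|y|^2\rangle,\qquad \tilde y=y-\langle y\rangle .
\]
Multiplying the $i$-th equation by $\phi y$ and integrating by parts gives
\[
\langle y\cdot\nabla_iV\rangle=\langle\dot y\cdot p_i\rangle+\int_0^t\dot\phi\;y\cdot p_i\,ds+\langle y\cdot f_i\rangle .
\]
Suppose that $y=O(\sqrt E)$ uniformly. The last term is then $O(\sqrt E)$. Since $|\dot\phi|\le\mathrm{const}\sqrt\phi$, the middle term is $O(\sqrt E\min(\|y\|,\|p_i\|))$. Thus
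\begin{equation}\label{mult}
\langle y\cdot\nabla_iV\rangle=\langle\dot y\cdot p_i\rangle+o(E)
\qquad\text{if }\|y\|\text{ or }\|p_i\|\text{ is }o(\sqrt E).
\end{equation}
Call the site $i$ \emph{quiet} if $\|\tilde q_i\|=o(\ell)$. Site $1$ is quiet, because $\|\tilde q_1\|\le\|q_1-c\|=O(1)$.

\smallskip
\emph{(a) If $i$ is quiet, then $\|p_i\|^2=o(E)$.} Take $y=\tilde q_i$ in \eqref{mult}. By \eqref{lip},
\[
\|p_i\|^2=\langle\tilde q_i\cdot\nabla_iV\rangle+o(E)=o(\ell)\,O(E/\ell)+o(E)=o(E).
\]

\emph{(b) If $1,\dots,i$ are quiet and $i<n$, then $i+1$ is quiet.} We have
\[
\nabla_iV=\nabla U^{(2)}(z_i)+g,\qquad g=\nabla U^{(1)}(q_i)-\nabla U^{(2)}(z_{i-1}),
\]
where the last term is absent if $i=1$. By \eqref{lip}, $\|\tilde g\|=o(E/\ell)$, so $\langle\tilde z_i\cdot g\rangle=\langle\tilde z_i\cdot\tilde g\rangle=o(E)$. Now take $y=\tilde z_i$ in \eqref{mult}. The right side is $o(E)$ by (a). As $\langle\tilde z_i\rangle=0$, we obtain
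\[
\big\langle\tilde z_i\cdot\big(\nabla U^{(2)}(z_i)-\nabla U^{(2)}(\langle z_i\rangle)\big)\big\rangle=o(E).
\]
Here $\nabla U^{(2)}(z)$ may be replaced by $A_2k|z|^{k-2}z$, since the difference is $o(E/\ell)$ uniformly for $z=O(\ell)$. The elementary inequality
\[
(u-v)\cdot(|u|^{k-2}u-|v|^{k-2}v)\ge\tfrac12(|u|^{k-2}+|v|^{k-2})|u-v|^2\ge2^{1-k}|u-v|^k
\]
then gives $\|\tilde z_i\|^k\le\langle|\tilde z_i|^k\rangle=o(\ell^k)$. Hence $i+1$ is quiet.

\smallskip
\emph{(c) The virial identity.} By (b) all sites are quiet, and by (a) $\|p\|^2=o(E)$. Taking $y=q_i$ in \eqref{mult} and summing over $i$ gives $\langle q\cdot\nabla V\rangle=o(E)$, so $\langle V\rangle=o(E)$. Therefore $\langle H\rangle=o(E)$, a contradiction.
\end{proof}

\subsection{Heat flow and the frictionless process}

Let $G=H+|r|^2/2$ and
\[
Y=p\cdot\nabla_q-(\nabla V+\Lambda^Tr)\cdot\nabla_p+\Lambda p\cdot\nabla_r .
\]
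The vector field $Y$ is divergence-free and $YG=0$. Deleting the friction $-\gamma r$ from \eqref{sde} leaves the diffusion with drift $Y$, that is,
\begin{equation}\label{ref}
\dot q=p,\qquad\dot p=-\nabla V(q)-\Lambda^Tr,\qquad
r(t)=r(0)+\Lambda(q(t)-q(0))+\xi(t).
\end{equation}
We denote its law and expectation by $\bP^0_x$ and $\bE^0_x$.

For any continuous path $\xi$ with $\xi(0)=0$, \eqref{ref} is a divergence-free ordinary differential equation for $(p,q,r-\xi)$. Along it $\frac d{dt}G(p,q,r-\xi)=-\Lambda p\cdot\xi$, so $\sqrt{G(p,q,r-\xi)}$ grows at most at rate $\mathrm{const}\,|\xi|$. The solution is therefore global and continuous in $(x,\xi)$, and $x\mapsto x(t)$ preserves Lebesgue measure.

\begin{lemma}\label{diss}
For fixed $t>0$ and $\xi$, the solution of \eqref{ref} satisfies $\int_0^t|r|^2ds\to\infty$ as $|x(0)|\to\infty$.
\end{lemma}

\begin{proof}
Consider a set of initial points on which the integral is bounded. By \eqref{ref}, $\lambda q_1$ differs from $r_L-\xi_L$ by a constant. Lemma \ref{obs}, with $f=-\Lambda^Tr$, therefore bounds $(p,q)$ on $[0,t]$. Averaging the last equation of \eqref{ref} over $[0,t]$ then bounds $r(0)$.
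\end{proof}

Let $H_j$ be the sum of $|p_j|^2/2+U^{(1)}(q_j)$ and half the energy of each bond at $j$. For a given $i$, split $G$ into the nonnegative parts
\[
G_L=\frac{|r_L|^2}2+\sum_{j\le i}H_j,\qquad G_R=\frac{|r_R|^2}2+\sum_{j>i}H_j .
\]
Since $YH_j=\Phi_{j-1}-\Phi_j$, we have $YG_R=-YG_L=\Phi_i$. Write $\Delta F=F(x(t))-F(x(0))$. The energies supplied by the two noises are
\begin{equation}\label{work}
W_L=\Delta G_L+\int_0^t\Phi_i\,ds,\qquad W_R=\Delta G_R-\int_0^t\Phi_i\,ds .
\end{equation}
These are continuous functions of $(x,\xi)$. By It\^o's formula, $\bP_x^0$-almost surely,
\[
W_b=\int_0^tr_b\cdot d\xi_b+\kappa T_b\,t,\qquad b\in\{L,R\},\quad\kappa=\gamma d ,
\]
so they do not depend on $i$. It follows that
\[
N=\frac{W_R}{2T_R}-\frac{W_L}{2T_L}
\]
is a local martingale, with quadratic variation $D=\frac\gamma2\int_0^tr\cdot T^{-1}r\,ds$. Since $N$ and $D$ are additive functionals, the formula
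\[
K_\beta^tf(x)=\bE_x^0\big[Z_\beta f(x(t))\big],\qquad Z_\beta=e^{\kappa t+\beta N-D/2},
\]
defines a semigroup of positive kernels for each real $\beta$.

\begin{lemma}\label{rep}
Given $\alpha$, put
\[
\beta=(2\alpha-1)\frac{T_L-T_R}{T_L+T_R},\qquad
\psi=\frac{1-\beta}{2T_L}G_L+\frac{1+\beta}{2T_R}G_R .
\]
For Borel $f\ge0$,
\begin{equation}\label{fk}
\bE_x\big[e^{-\alpha t\bar\sigma_i^t}f(x(t))\big]=e^{\psi(x)}K_\beta^t(e^{-\psi}f)(x).
\end{equation}
If $f$ is also even in $p$, then
\begin{equation}\label{sym}
\int fK_\beta^tf\,dx=\int fK_{-\beta}^tf\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The generator of \eqref{sde} applied to $G$ is bounded above, so \eqref{sde} does not explode. Neither does \eqref{ref}. Girsanov's theorem thus gives, on $[0,t]$,
\[
\frac{d\bP_x}{d\bP_x^0}=\exp\Big(\kappa t-\frac{W_L}{2T_L}-\frac{W_R}{2T_R}-\frac D2\Big).
\]
Our choice of $\beta$ makes $\frac{1+\beta}{2T_R}-\frac{1-\beta}{2T_L}=\alpha\big(\frac1{T_R}-\frac1{T_L}\big)$. By \eqref{work},
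\[
\Delta\psi=\frac{W_L}{2T_L}+\frac{W_R}{2T_R}+\beta N+\alpha t\bar\sigma_i^t .
\]
Hence $e^{-\alpha t\bar\sigma_i^t}\,d\bP_x/d\bP_x^0=Z_\beta e^{-\Delta\psi}$, which is \eqref{fk}.

Let $J(p,q,r)=(-p,q,r)$. The reversed path $s\mapsto Jx(t-s)$ solves \eqref{ref} with the noise $\hat\xi(s)=\xi(t-s)-\xi(t)$, which has the same law as $\xi$. So the map $(x,\xi)\mapsto(Jx(t),\hat\xi)$ preserves the product of Lebesgue and Wiener measure. It leaves $D$ and $f(x(0))f(x(t))$ unchanged. By \eqref{work} it changes the sign of $N$, because $G_L,G_R$ are even in $p$ and $\Phi_i$ is odd. This proves \eqref{sym}.
\end{proof}

\begin{remark}
The condition $\alpha\in\cI$ says exactly that $|\beta|<1$, and $\alpha\mapsto1-\alpha$ is $\beta\mapsto-\beta$. This segment is a diagonal of the rectangle of heat-flux parameters that appears in \cite{DHP}.
\end{remark}

\subsection{Compactness of the Feynman--Kac semigroups}

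We first repeat the bracket computation of \cite{EPR1,RT2}, in a form that will be used twice. A symbol such as $\partial_{p_j}$ stands for all $d$ of its components.

\begin{lemma}\label{lie}
Let $\cA$ be a Lie algebra of smooth vector fields on a ball in $X$, stable under multiplication by smooth functions and under $[\,\cdot\,,Y]$. If $\cA$ contains $\partial_{r_L}$, then it contains $\partial_{p_1},\dots,\partial_{p_n}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{br}
[\partial_{r_L},Y]=-\lambda\partial_{p_1},\qquad
[\partial_{p_j},Y]=\partial_{q_j}+\lambda\delta_{j1}\partial_{r_L}+\lambda\delta_{jn}\partial_{r_R}.
\end{equation}
So $\partial_{p_1}\in\cA$. Suppose that $\partial_{p_1},\dots,\partial_{p_j}\in\cA$ with $j<n$. Then $\partial_{q_j}\in\cA$. Modulo $\partial_{p_1},\dots,\partial_{p_j}$, the repeated brackets of $\partial_{q_j}$ with $Y$ are the fields $\partial^a\nabla U^{(2)}(q_j-q_{j+1})\cdot\nabla_{p_{j+1}}$, $|a|\ge1$. By H2, finitely many of them span the $p_{j+1}$-directions throughout the closed ball. Hence $\partial_{p_{j+1}}\in\cA$.
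\end{proof}

Consider \eqref{ref}, with or without a linear friction in $r$. Let $\cA$ consist of the combinations, with smooth coefficients, of the fields $\partial_r$ and their iterated brackets with each other and with the drift. The friction itself lies in $\cA$, so Lemma \ref{lie} applies, and by \eqref{br} $\cA$ contains every coordinate field. H\"ormander's theorem \cite{Ho,IK} states that under this condition the transition probabilities have densities which are smooth in both variables. By Scheff\'e's lemma these non-explosive diffusions are \emph{strong Feller}: their transition operators send bounded Borel functions to continuous ones.

Let $C_0(X)$ be the space of continuous functions vanishing at infinity, with the supremum norm. A positive kernel $K$ acting on it is \emph{irreducible} if $\emptyset$ and $X$ are the only closed sets $F$ with $K(x,X\setminus F)=0$ for all $x\in F$.

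\begin{prop}\label{comp}
Let $t>0$. For $|\mathrm{Re}\,\beta|<1$, the operator $K_\beta^t$ maps bounded Borel functions into $C_0(X)$, has norm at most $e^{\kappa t}$, and is holomorphic in $\beta$. For $\beta\in(-1,1)$ it is compact and irreducible on $C_0(X)$.
\end{prop}

\begin{proof}
\emph{Bounds.} Choose $\theta$ with $|\mathrm{Re}\,\beta|<\theta<1$, and put $u=\mathrm{Re}\,\beta/\theta$. The exponential local martingale $\mathcal E=e^{uN-u^2D/2}$ has mean at most $1$. Since $u^2\le1$, we have $|Z_\beta|\le e^{\kappa t}\mathcal E^\theta(e^{-D/2})^{1-\theta}$. By H\"older's inequality,
\begin{equation}\label{hol}
|K_\beta^tf(x)|\le e^{\kappa t}\Big(\bE_x^0\big[e^{-D/2}\,|f(x(t))|^{1/(1-\theta)}\big]\Big)^{1-\theta}.
\end{equation}
This gives the norm bound. Each $K_\beta^tf(x)$ is holomorphic in $\beta$, and Cauchy's estimates then give holomorphy in operator norm. By Lemma \ref{diss} and dominated convergence, $\bE_x^0[e^{-D/2}]\to0$ as $|x|\to\infty$. So $K_\beta^tf$ vanishes at infinity for bounded $f$.

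\emph{Continuity.} If $g$ is bounded and continuous, then $Z_\beta g(x(t))$ is continuous in $x$ for each $\xi$ and is bounded in $L^{1/\theta}$. Hence $K_\beta^tg$ is continuous. For bounded Borel $f$, apply \eqref{hol} to $f-g$ and drop the factor $e^{-D/2}$. The resulting bound is continuous in $x$ by the strong Feller property. A suitable $g$ makes it arbitrarily small at a given point, and hence near that point. So $K_\beta^tf$ is continuous.

\emph{Compactness.} We use the classical argument for a product of strong Feller kernels \cite[Chapter 1]{Re}. Let $\beta$ be real and $K=K_\beta^{t/2}$. A bounded sequence in $C_0(X)$ has a subsequence $f_j$ converging weak-$*$ in $L^\infty(dx)$ to a bounded Borel function $f$. The measures $K(x,\cdot)$ are finite and absolutely continuous, so the bounded functions $g_j=\sup_{l\ge j}|K(f_l-f)|$ decrease to $0$ pointwise. Then the functions $Kg_j\in C_0(X)$ decrease to $0$, uniformly by Dini's theorem. As $|K_\beta^t(f_j-f)|\le Kg_j$, compactness follows.

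\emph{Irreducibility.} Let $\Pi$ be the time-$t$ transition operator of \eqref{sde} with the friction $-\gamma r$ replaced by $-\gamma Tr$. This puts both reservoirs at temperature $1$, so $\Pi$ preserves the finite Gibbs measure $e^{-G}dx$. By Girsanov's theorem, $\Pi(x,\cdot)$ and $K_\beta^t(x,\cdot)$ have the same null sets. Let $F\ne\emptyset$ be closed, with $K_\beta^t(x,X\setminus F)=0$ for $x\in F$. Then $\Pi\mathbf 1_F\ge\mathbf 1_F$. Both sides have the same Gibbs integral, so they agree almost everywhere. The continuous function $\Pi\mathbf 1_F$ thus takes only the values $0$ and $1$, and it equals $1$ because $X$ is connected. The open set $X\setminus F$ is therefore null, hence empty.
\end{proof}

We use the Perron--Frobenius theorem in the following form \cite[Section V.5]{Sc}, \cite{dP}. \emph{A compact, positive, irreducible operator on $C_0(X)$ has spectral radius $\rho>0$, and $\rho$ is an algebraically simple eigenvalue. It has an everywhere positive eigenfunction, and a left eigenvector which is a finite positive measure of full support. Every eigenvalue of modulus $\rho$ is $\rho$ times a root of unity.}

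\begin{prop}\label{pf}
For $\beta\in(-1,1)$ there are $\rho_\beta>0$, a strictly positive $h_\beta\in C_0(X)$ and a finite measure $\eta_\beta$ of full support such that $K_\beta^th_\beta=\rho_\beta^th_\beta$, $\eta_\beta K_\beta^t=\rho_\beta^t\eta_\beta$ and
\begin{equation}\label{lim}
\rho_\beta^{-t}K_\beta^tf\to\eta_\beta(f)\,h_\beta\qquad\text{uniformly as }t\to\infty
\end{equation}
for every bounded Borel $f$. The function $\beta\mapsto\rho_\beta$ is real analytic.
\end{prop}

\begin{proof}
We drop the index $\beta$. Let $\rho,h,\eta$ be given by the theorem for $K^1$, with $\eta(h)=1$. There is no other eigenvalue of modulus $\rho$, since otherwise $\rho^l$ would be a multiple eigenvalue of some $K^l$, to which the theorem also applies. This spectral gap gives \eqref{lim} along the integers, as $K^1f\in C_0(X)$. It also gives analyticity, because an isolated simple eigenvalue of a holomorphic family is holomorphic and stays separated from the rest of the spectrum \cite[Section VII.1.3]{Ka}.

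Since $K^t$ commutes with $K^1$, we have $K^th=c(t)h$. The function $c$ is positive, multiplicative and locally bounded, so $c(t)=\rho^t$. The same argument applies to $\eta$. Finally, the operators $\rho^{-s}K^s$, $0\le s\le1$, are uniformly bounded and fix $h$, so \eqref{lim} holds for real $t$.
\end{proof}

\subsection{Generating functionals and the fluctuation theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mu$ be the law of $x(0)$. Since $|\beta|<1$, the function $\psi$ is nonnegative. Its dependence on $r_b$ is $|r_b|^2/(2T_b)$ times a factor $(1\pm\beta)/2<1$. Hence $\int e^\psi d\mu<\infty$, also in the Gaussian case. By \eqref{fk} and \eqref{lim},
\[
\rho_\beta^{-t}\,\bE\big[e^{-\alpha t\bar\sigma_i^t}\big]\to\eta_\beta(e^{-\psi})\int e^\psi h_\beta\,d\mu\in(0,\infty).
\]
Thus $e(\alpha)=-\log\rho_\beta$, which involves neither $i$ nor $\mu$. Now let $f$ in \eqref{sym} be the indicator of the unit ball. By \eqref{lim}, the two sides are asymptotic to positive multiples of $\rho_\beta^t$ and $\rho_{-\beta}^t$. So $\rho_\beta=\rho_{-\beta}$, that is, $e(\alpha)=e(1-\alpha)$.
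\end{proof}

The next statement amounts to the strict positivity of the entropy production. As in \cite{EPR2}, the contradiction comes from commutators.

\begin{prop}\label{pos}
The function $e$ is not identically zero.
\end{prop}

\begin{proof}
Suppose that $\rho_\beta\equiv1$. Write $Z_\pm,h_\pm$ for the objects with $\beta=\pm\frac12$, and let $g=\sqrt{h_+h_-}$. Since $Z_0=\sqrt{Z_+Z_-}$, the Cauchy--Schwarz inequality gives $K_0^tg\le g$. Both sides are continuous and have the same $\eta_0$-integral, so equality holds everywhere. The two random variables $Z_\pm h_\pm(x(t))/h_\pm(x)$ are therefore proportional, and they are equal because both have mean $1$. This says that $N=\Delta F$ almost surely, where $F=\log(h_-/h_+)$.

Since $\Delta G=W_L+W_R$, a constant multiple $\Psi$ of $F+G/(2T_L)$ satisfies $\Delta\Psi=W_R$. By \eqref{work} with $i=n$,
\[
\Delta\Psi=\tfrac12|r_R(t)|^2-\tfrac12|r_R(0)|^2-\lambda\int_0^tr_R\cdot p_n\,ds .
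\]
Both sides are continuous in $\xi$ and Wiener measure has full support, so this holds for all $x$, $t$ and $\xi$. For $\xi=0$ the right side vanishes, so $Y\Psi=0$ in the sense of distributions. For $\xi(s)=sv/t$ and $t\to0$, the path stays bounded and $x(t)\to(p,q,r+v)$. Hence $\Psi-\frac12|r_R|^2$ does not depend on $r$.

Lemma \ref{lie} now applies to the vector fields that annihilate the distribution $\Psi$, and gives $\nabla_{p_n}\Psi=0$. But
\[
\lambda\nabla_{p_n}\Psi=[Y,\nabla_{r_R}]\Psi=Yr_R=\lambda p_n,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The function $e$ is analytic by Proposition \ref{pf} and concave by H\"older's inequality. It is not affine, since $e(0)=e(1)=0$ and $e\not\equiv0$. So $e'$ is strictly decreasing. As $e'(1)=-e'(0)$, we have $e'(0)>0$, and $O=e'(\cI)$ is an open interval containing $[-e'(0),e'(0)]$.

The two bounds follow from the usual G\"artner--Ellis argument \cite[Section 2.3]{DZ}, which we recall because $e$ is known only on $\cI$. Chebyshev's inequality gives the upper bound on the probability of each half-line not containing $e'(0)$. Since $I\ge0$ is convex and vanishes at $e'(0)$, the upper bound for closed sets follows. For the lower bound, let $w=e'(\alpha)\in O$, and tilt $\bP$ by the normalized density $e^{-\alpha t\bar\sigma_i^t}$. The tilted laws have the generating functional $e(\alpha+\cdot)-e(\alpha)$, so by Chebyshev's inequality $\bar\sigma_i^t\to w$ in probability under them. Undoing the tilt gives, for every $\delta>0$,
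\[
\limsup_{t\to\infty}-\frac1t\log\bP\{|\bar\sigma_i^t-w|<\delta\}
\le e(\alpha)-\alpha w+|\alpha|\delta=I(w)+|\alpha|\delta .
\]
This proves the lower bound for open subsets of $O$. Substituting $1-\alpha$ for $\alpha$ in the definition of $I$ gives $I(w)=I(-w)-w$.

It remains to identify $e'(0)$. Take $\alpha=0$, so that $\rho_\beta=1$, and let $\nu$ be the probability measure proportional to $e^{-\psi}\eta_\beta$. By \eqref{fk} and \eqref{lim}, $\bE_x[f(x(t))]\to\nu(f)$ for every $x$ and every bounded $f$; the case $f=1$ fixes the normalization. Hence $\nu$ is the unique stationary law. Moreover $\sigma_i\in L^1(\nu)$, because $\nu(e^\psi)<\infty$ and $\psi$ dominates a positive multiple of $G$. For the stationary process the averages $\bar\sigma_i^t$ are thus uniformly integrable, with mean $\nu(\sigma_i)$. They converge in probability to $e'(0)$, as they do under every $\bP_x$. Therefore $\langle\sigma\rangle_\nu=e'(0)>0$.
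\end{proof}

\end{document}
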